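\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\capa}{\operatorname{cap}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE LOWER BOUND FOR INTERLACEMENT PERCOLATION
IN HIGH DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The vacant set of random interlacements on $\IZ^d$ percolates below a critical
level $u_*$, and Sznitman showed in \cite{SzLow} that
$\liminf_d u_*/\log d \ge 1$. We derive this theorem from a second moment
estimate on oriented paths. The only property of the model that enters the
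estimate is the formula for the probability that a finite set is vacant. No
renormalization, sprinkling or isoperimetry is needed. The proof shows that for
$d\ge 8$ and any level $u$, an infinite vacant oriented path starts at the origin
with probability at least $e^{-u}-c\,u/d$, where $c$ is an absolute constant.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Random interlacements, introduced by Sznitman in \cite{SzVac}, form a Poisson
cloud of doubly infinite random walk trajectories in $\IZ^d$, $d\ge 3$, whose
intensity is proportional to a level $u\ge 0$. The sites that no trajectory
visits make up the vacant set $\cV^u$. This set has polynomially decaying
correlations and undergoes a percolation transition as $u$ varies. On a
$2d$-regular tree the critical level was computed by Teixeira \cite{Te}, and is
equivalent to $\log d$ for large $d$. Sznitman proved that the same asymptotics
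hold on $\IZ^d$, see \cite{SzLow} for the lower bound and \cite{SzUp} for the
upper bound. The purpose of this note is to give a short and elementary proof of
the lower bound.

\medskip
We need very little about the model. The law of $\cV^u$, under the probability
$\IP$ governing the interlacements, is determined by
\begin{equation}\label{0.1}
\IP[K\subseteq \cV^u]=\exp\{-u\capa(K)\},\quad\text{for finite }K\subset\IZ^d,
\end{equation}
cf.~(2.16) of \cite{SzVac}. The definition of the capacity $\capa(K)$ is recalled
in (\ref{1.8}). By \cite{SzVac} and \cite{SiSz}, there is a number
$u_*\in(0,\infty)$ such that
\begin{equation}\label{0.2}
\IP[\cV^u\text{ has an infinite connected component}]=
\begin{cases}1,&\text{if }u<u_*,\\ 0,&\text{if }u>u_*.\end{cases}
\end{equation}
The result we prove is Theorem 0.1 of \cite{SzLow}:

\begin{theorem}\label{theo0.1}
\begin{equation}\label{0.3}
\liminf_{d\to\infty}\;u_*/\log d\ge 1.
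\end{equation}
\end{theorem}

The argument gives more. Call a path \emph{oriented} when each of its steps is one
of the canonical basis vectors $e_1,\dots,e_d$. We show that, with an absolute
constant $c_0$, for all $d\ge 8$ and $u\ge 0$,
\begin{equation}\label{0.4}
\IP[\cV^u\text{ contains an infinite oriented path starting at }0]
\ge e^{-u}-c_0\,\frac ud\,.
\end{equation}
A few more lines sharpen (\ref{0.3}) to $u_*\ge \log d-o(1)$, see
Remark~\ref{rem3.2}.

\medskip
Some comments on earlier work are in order. The proof in \cite{SzLow} grows vacant
trees in the hypercube $\{0,1\}^d$, merges them by means of isoperimetry and two
sprinklings, and reaches infinity through a multiscale renormalization. One can
also obtain (\ref{0.3}) from Lupu's coupling with the Gaussian free field
\cite{Lu}, combined with the theorem of Drewitz and Rodriguez \cite{DrRo} on the
level sets of that field in high dimension. The difficulty then lies in the latter
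theorem. R\'ath \cite{Ra} gave a short proof of $0<u_*<\infty$, but his lower
bound tends to $0$ as $d$ grows. Oriented percolation of $\cV^u$, for small $u$ in
large dimension, was obtained through renormalization by Baldasso and Teixeira
\cite{BaTe}.

\medskip
Our approach comes from Bernoulli percolation. The second moment method on
oriented paths is due to Kesten and appears in Cox and Durrett \cite{CoDu}, see
also \cite{BePePe}. Weighting each path by the inverse of its probability of being
open is classical as well, see for instance Lyons \cite{Ly}. The work closest to
ours in method is that of Charbonneau and Michelen \cite{ChMi}. They apply a
weighted second moment estimate on ballistic paths to the vacant set of the
Poisson Boolean model, and obtain a lower bound of the correct order on its
threshold in high dimension. What we add to these ideas is a treatment of the long
range dependence in (\ref{0.1}) that is short and preserves the constant $1$ in
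(\ref{0.3}).

\medskip
The proof runs as follows. We count the vacant oriented paths with $N$ steps,
giving the weight $e^{u\capa(\gamma)}$ to the path $\gamma$. With these weights the
capacity of a path never has to be estimated. The second moment only involves the
difference $\capa(\gamma)+\capa(\gamma')-\capa(\gamma\cup\gamma')$, which is at
most a sum of random walk transition probabilities between $\gamma$ and $\gamma'$.
We then grow two independent uniform oriented paths one step at a time. Whatever
the past, a meeting at the present step adds $1$ to this sum, and all the other
present and future terms together have conditional mean at most $c_0/d$.
Khas'minskii's lemma turns this fact into (\ref{0.4}).

\medskip
Section 1 sets up notation and proves three elementary lemmas. Section 2 contains
the second moment computation, which reduces (\ref{0.4}) to an estimate on two
oriented walks. In Section 3 we prove this estimate and conclude.

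\medskip
All constants are positive and absolute. In particular they do not depend on $d$,
$u$ or $N$. The value of $c$ may vary between occurrences, whereas $c_0$ is fixed
by (\ref{3.4}).

\section{Notation and some elementary facts}

This section gathers a criterion for exponential integrability, a bound on the
point probabilities of random walks, and an inequality for capacities. All three
are of a standard nature, and we prove them in full.

\medskip
We use $a\vee b$ and $a\wedge b$ for the maximum and the minimum of $a$ and $b$,
$|\cdot|_1$ for the $\ell^1$-norm, and $\IN$ for $\{0,1,\dots\}$. Under $P_x$, the
process $(X_n)_{n\ge0}$ is a simple random walk on $\IZ^d$ started at $x$. It is
convenient to allow negative times in its transition probabilities, and we set
\begin{equation}\label{1.1}
p_t(x)=P_0[X_{|t|}=x],\quad\text{for }t\in\IZ,\ x\in\IZ^d.
\end{equation}
Thus $p_t$ is a symmetric probability on $\IZ^d$, and $p_t(x)=0$ when $|x|_1>|t|$.
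Under a further probability $Q$, with expectation $E^Q$, we let $(S_n)_{n\ge 0}$
and $(S'_n)_{n\ge0}$ be two independent \emph{oriented walks}: they start at $0$
and have i.i.d.~steps, uniform on $\{e_1,\dots,e_d\}$.

\medskip
We begin with a discrete time form of Khas'minskii's lemma \cite{Kh}. The
hypothesis involves $1-e^{-\xi_k}$ rather than $\xi_k$. This matters, because our
$\xi_k$ can be of order $\log d$.

\begin{lemma}\label{lem1.1}
Let $\xi_0,\dots,\xi_N$ be bounded non-negative random variables, adapted to a
filtration $(\cF_n)$. Assume that for some number $\theta<1$, almost surely,
\begin{equation}\label{1.2}
E\Big[\sum_{k=n}^N(1-e^{-\xi_k})\,\Big|\,\cF_n\Big]\le\theta,
\quad\text{for }0\le n\le N.
\end{equation}
Then $E[\exp\{\xi_0+\dots+\xi_N\}]\le(1-\theta)^{-1}$.
\end{lemma}

\begin{proof}
Set $M_n=\exp\{\xi_n+\dots+\xi_N\}$, $M_{N+1}=1$, and
$b=\max_{n\le N}\|E[M_n|\cF_n]\|_\infty<\infty$. Summing the identity
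$M_k-M_{k+1}=(1-e^{-\xi_k})M_k$ over $n\le k\le N$, we find that
\[
E[M_n|\cF_n]
=1+E\Big[\sum_{k=n}^N(1-e^{-\xi_k})\,E[M_k|\cF_k]\,\Big|\,\cF_n\Big]
\le 1+\theta b.
\]
Hence $b\le 1+\theta b$, and $E[M_0]\le b\le(1-\theta)^{-1}$.
\end{proof}

The dimension enters the proof through the largest point probabilities of the two
kinds of walks:
\begin{equation}\label{1.3}
q_m=\max_x Q[S_m=x],\qquad r_m=q_m\vee\max_x p_m(x),\quad\text{for }m\ge 0.
\end{equation}
Estimates on $q_m$ of the type below are familiar from oriented percolation,
cf.~\cite{CoDu}.

\begin{lemma}\label{lem1.2} $(d\ge 8)$
\begin{equation}\label{1.4}
\sum_{m\ge1}m^2\,r_m\le \frac cd\,.
\end{equation}
\end{lemma}

\begin{proof}
Adding an independent vector to a random vector cannot increase its largest point
probability. In particular $q_m$ is non-increasing. Moreover, given the signs of
the first $m$ steps of the simple random walk, $X_m$ has under $P_0$ the law of
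$S_a-S'_{m-a}$, where $a$ is the number of positive signs. One of $a$ and $m-a$ is
at least $\lceil m/2\rceil$, so that $r_m\le q_{\lceil m/2\rceil}$. The sum in
(\ref{1.4}) is therefore at most $8\sum_{m\ge1}m^2q_m$.

\medskip
The law of $S_m$ is multinomial:
\begin{equation}\label{1.5}
Q[S_m=x]=\frac{m!}{x_1!\cdots x_d!}\;d^{-m},
\quad\text{for }x\in\IN^d\text{ with }|x|_1=m.
\end{equation}
Thus $q_m\le m!\,d^{-m}$, and by monotonicity
\begin{equation}\label{1.6}
\sum_{1\le m<d}m^2q_m\le 14\,q_1+d^3q_4\le \frac{38}d\,.
\end{equation}
When $m=kd$, with $k\ge 1$, the expression in (\ref{1.5}) is largest at
$x=(k,\dots,k)$. Stirling's bounds
$\sqrt{2\pi n}\,(n/e)^n\le n!\le e\sqrt n\,(n/e)^n$ then give
$q_{kd}\le e\sqrt{kd}\,(2\pi k)^{-d/2}$. Grouping the terms with $kd\le m<(k+1)d$,
we obtain
\begin{equation}\label{1.7}
\sum_{m\ge d}m^2q_m\le\sum_{k\ge1}d\,(2kd)^2\,q_{kd}
\le 4e\,d^{7/2}(2\pi)^{-d/2}\sum_{k\ge1}k^{(5-d)/2}\le \frac c{d^2}\,,
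\end{equation}
since $d\ge 8$. Together with (\ref{1.6}) this proves (\ref{1.4}).
\end{proof}

The equilibrium measure and the capacity of a finite set $K\subset\IZ^d$ are
defined by
\begin{equation}\label{1.8}
e_K(x)=P_x[X_n\notin K\text{ for all }n\ge1],\ \text{ for }x\in K,
\qquad \capa(K)=\sum_{x\in K}e_K(x).
\end{equation}
The last lemma bounds the amount by which the capacity fails to be additive.

\begin{lemma}\label{lem1.3}
For finite sets $K,K'\subset\IZ^d$,
\begin{equation}\label{1.9}
\capa(K)+\capa(K')-\capa(K\cup K')
\le\sum_{x\in K,\,y\in K'}\;\sum_{t\in\IZ}p_t(x-y).
\end{equation}
\end{lemma}

\begin{proof}
Write $U=K\cup K'$. A walk that avoids $K$ at all positive times either avoids $U$
at all positive times, or visits $K'$ at some positive time. Hence
\[
e_K(x)\le e_U(x)+\sum_{y\in K'}\sum_{t\ge1}p_t(x-y),\quad\text{for }x\in K.
\]
We sum over $x\in K$, and add the same inequality with $K$ and $K'$ exchanged.
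This yields
\[
\capa(K)+\capa(K')\le\capa(U)+\sum_{x\in K\cap K'}e_U(x)
+\sum_{x\in K,\,y\in K'}\;\sum_{t\ne0}p_t(x-y).
\]
The middle term on the right is at most $|K\cap K'|$, which is the contribution of
$t=0$ to the right-hand side of (\ref{1.9}).
\end{proof}

\section{From percolation to pairs of paths}

In this section we reduce (\ref{0.4}) to a question about the walks $S$ and $S'$,
in which the interlacements no longer appear. For $N\ge 0$, let $\Gamma_N$ be the
set of the $d^N$ oriented paths with $N$ steps that start at $0$. We identify such
a path with the set of its $N+1$ sites, and define
\begin{align}
A_{N,u}&=\{\gamma\subseteq\cV^u\text{ for some }\gamma\in\Gamma_N\},\label{2.1}\\
H_N&=\sum_{0\le i,j\le N}\;\sum_{t\in\IZ}p_t(S_i-S'_j).\label{2.2}
\end{align}

\begin{theorem}\label{theo2.1}
For $d\ge3$, $u\ge0$ and $N\ge0$,
\begin{equation}\label{2.3}
\IP[A_{N,u}]\ge 1\big/E^Q[e^{uH_N}].
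\end{equation}
\end{theorem}

\begin{proof}
Consider the weighted count
\begin{equation}\label{2.4}
Z=d^{-N}\sum_{\gamma\in\Gamma_N}e^{u\capa(\gamma)}\,1\{\gamma\subseteq\cV^u\}.
\end{equation}
By (\ref{0.1}), we have $\IE[Z]=1$ and
\[
\IE[Z^2]=d^{-2N}\sum_{\gamma,\gamma'\in\Gamma_N}
e^{u(\capa(\gamma)+\capa(\gamma')-\capa(\gamma\cup\gamma'))}.
\]
Up to time $N$, the walks $S$ and $S'$ trace two independent uniform elements of
$\Gamma_N$. So Lemma~\ref{lem1.3} shows that $\IE[Z^2]\le E^Q[e^{uH_N}]$. Since $Z$
vanishes outside $A_{N,u}$, the Cauchy--Schwarz inequality gives
$1=\IE[Z]^2\le\IP[A_{N,u}]\,\IE[Z^2]$, whence (\ref{2.3}).
\end{proof}

\section{Growing two paths}

We now bound the exponential moment in (\ref{2.3}) by revealing the two walks step
by step, and then deduce Theorem~\ref{theo0.1}.

\begin{theorem}\label{theo3.1}
There is a constant $c_0$ such that for $d\ge 8$, $N\ge0$, and $u\ge0$ with
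$e^{-u}>c_0u/d$,
\begin{equation}\label{3.1}
E^Q[e^{uH_N}]\le\Big(e^{-u}-c_0\,\frac ud\Big)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\cF_n=\sigma(S_i,S'_i;\ i\le n)$. We sort the terms of $H_N$ according to the
time at which they are revealed:
\begin{equation}\label{3.2}
H_N=\sum_{k=0}^N\;\sum_{t\in\IZ}h_{k,t},\quad\text{where}\quad
h_{k,t}=\sum_{i,j\ge 0:\ i\vee j=k}p_t(S_i-S'_j).
\end{equation}
The walks are oriented, so $|S_i-S'_j|_1\ge|i-j|$. Hence only the pairs with
$|i-j|\le|t|$ contribute to $h_{k,t}$, and there are at most $2|t|+1$ of them. In
particular $h_{k,0}\le1$, and by (\ref{1.4}) the $\cF_k$-measurable variables
$\xi_k=u\sum_{t\in\IZ}h_{k,t}$ are bounded.

\medskip
The main observation is that for $n,s\ge0$ and $t\in\IZ$,
\begin{equation}\label{3.3}
E^Q[h_{n+s,t}\,|\,\cF_n]\le(2|t|+1)\,r_{s\vee|t|}.
\end{equation}
Indeed, take a pair with $i\vee j=n+s$. By symmetry we may assume that $i=n+s$.
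Condition on $\cF_n$ and on the entire walk $S'$. This fixes $z=S_n-S'_j$, while
$S_i-S_n$ keeps the law of $S_s$. The conditional expectation of $p_t(S_i-S'_j)$
is thus
\[
\sum_{x\in\IZ^d}Q[S_s=x]\;p_t(z+x)\le r_s\wedge r_{|t|}\le r_{s\vee|t|},
\]
because we can bound either factor by its maximum, and the other one sums to $1$.
Averaging over $S'$ given $\cF_n$, and summing over the contributing pairs, we get
(\ref{3.3}).

\medskip
There are $4m+1$ points $(s,t)\in\IN\times\IZ$ with $s\vee|t|=m$. It follows from
(\ref{3.3}) and Lemma~\ref{lem1.2} that, for a suitable constant $c_0$ and all
$n\ge0$,
\begin{equation}\label{3.4}
\sum_{(s,t)\in\IN\times\IZ,\ (s,t)\ne(0,0)}E^Q[h_{n+s,t}\,|\,\cF_n]
\le\sum_{m\ge1}(4m+1)(2m+1)\,r_m\le\frac{c_0}d\,.
\end{equation}
The one term left out of (\ref{3.4}) is $h_{n,0}$, which is at most $1$. Since
$v\mapsto1-e^{-v}$ is increasing and $1$-Lipschitz on $[0,\infty)$, we have
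\[
1-e^{-\xi_n}\le 1-e^{-u}+u\sum_{t\ne0}h_{n,t},
\quad\text{and}\quad
1-e^{-\xi_{n+s}}\le u\sum_{t\in\IZ}h_{n+s,t},\ \text{ for }s\ge1.
\]
Adding these inequalities and using (\ref{3.4}), we see that (\ref{1.2}) holds
with $\theta=1-e^{-u}+c_0u/d$. By assumption $\theta<1$, and Lemma~\ref{lem1.1}
yields (\ref{3.1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo0.1}]
Let $d\ge8$. Theorems~\ref{theo2.1} and \ref{theo3.1} show that
$\IP[A_{N,u}]\ge e^{-u}-c_0u/d$ for all $N$ and $u$, the bound being trivial when
its right-hand side is not positive. The events $A_{N,u}$ decrease with $N$. On
their intersection, by K\"onig's lemma, $\cV^u$ contains an infinite oriented path
starting at $0$. This proves (\ref{0.4}).

\medskip
Now fix $0<\varepsilon<1$ and take $u=(1-\varepsilon)\log d$. The right-hand side
of (\ref{0.4}) is at least $(d^{\varepsilon}-c_0\log d)/d$, which is positive for
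large $d$. For such $d$, (\ref{0.2}) forces $u_*\ge(1-\varepsilon)\log d$. As
$\varepsilon$ is arbitrary, we obtain (\ref{0.3}).
\end{proof}

\begin{remark}\label{rem3.2}
1) The same estimates show that for large $d$,
\begin{equation}\label{3.5}
u_*\ge\log d-c\,(\log d)^2/d.
\end{equation}
To see this, write $H_N=I_N+J_N$, where $I_N=\sum_{k=0}^Nh_{k,0}$ is the number of
times $k\le N$ at which $S_k=S'_k$. Let $\rho$ be the probability that the random
walk $S-S'$ ever returns to $0$. Then $Q[I_N>m]\le\rho^m$, and by (\ref{1.5}) and
(\ref{1.7}),
\[
\rho\le\sum_{m\ge1}q_m\le q_1+q_2+d\,q_3+\sum_{m\ge d}q_m\le\frac1d+\frac c{d^2}\,.
\]
Next, set $\lambda=d/(2c_0)$. By (\ref{3.4}), Lemma~\ref{lem1.1} applies to the
variables $\lambda\sum_{t\ne0}h_{k,t}$ with $\theta=1/2$, so that
$E^Q[e^{\lambda J_N}]\le2$. When $a=u/\lambda$ lies in $(0,1)$, H\"older's
inequality gives
\[
E^Q[e^{uH_N}]\le 2^a\,E^Q\big[e^{uI_N/(1-a)}\big]^{1-a}.
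\]
This is bounded in $N$ as soon as $u<(1-2c_0u/d)\log(1/\rho)$, and (\ref{3.5})
follows from Theorem~\ref{theo2.1}.

\medskip\noindent
2) Oriented paths cannot do appreciably better. If $x\in\gamma\in\Gamma_N$, at
most $2t+1$ sites of $\gamma$ lie within $\ell^1$-distance $t$ of $x$, so that
$1-e_\gamma(x)\le\sum_{t\ge1}(2t+1)r_t\le c/d$. For large $d$ this implies
$\IP[A_{N,u}]\le d^Ne^{-uN(1-c/d)}$. Together with 1), it shows that the critical
level for oriented percolation of $\cV^u$ is $\log d+o(1)$. The question raised in
Remark 4.5 of \cite{SzLow}, which amounts to asking whether $u_*=\log(2d)+o(1)$,
thus calls for a larger family of paths. We also note that the renormalization in
\cite{SzLow} has a by-product that we do not recover, namely percolation inside
$\IZ^2+\{0,1\}^d$, see Remark 2.4 there. \hfill$\square$
\end{remark}

\end{document}
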